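# Finite flat morphisms need not have a trace on differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Stacks Project asks whether the trace of a finite locally free morphism always extends to the de Rham complex. We show that the answer is no in every positive characteristic, and that the universal denominator in degree $n$ is exactly $n!$. The same denominator governs norms on Milnor $K_{n+1}$. We also show that, even in characteristic zero, neither $\Omega^n$ nor $K^M_{n+1}$ has transitive finite flat transfers when $n\ge2$. Part of the method resembles the treatment of multiplicative polynomial laws by Dotto, Moi and Patchkoria.

## 1. The problem and the results

Algebras are commutative over a base ring $k$, and $\Omega^n_A=\bigwedge^n_A\Omega^1_{A/k}$. We write $B\ltimes M$ for the trivial square-zero extension of $B$ by a module $M$.

Let $A\to B$ be finite locally free. A *de Rham trace* is an $\Omega^*_A$-linear map of complexes $\Omega^*_B\to\Omega^*_A$ that equals $\operatorname{Tr}_{B/A}$ in degree zero. The definition extends to schemes. The following is posed as an open question in [St].

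> Does every finite locally free morphism have a de Rham trace?

### Previously known results

* Traces exist for finite flat local complete intersections [Ga; Ku, §16; St]. Kunz's traces are compatible with products, base change and composition.
* For arbitrary finite locally free maps, work of Angéniol, Lipman and Hübl [An, Li, Hü] gives a trace in characteristic zero. In general, Hochschild homology gives "$n!$ times a trace" in degree $n$. The factorial is unnecessary when $A$ is smooth over $k$.
* Traces can fail to exist for finite maps that are **not flat** [Za, St].
* Milnor $K$-theory has norms for field extensions (Bass–Tate, Kato), and for finite étale extensions of semilocal rings with infinite residue fields [Ke]. For finite flat extensions, [NS] gives "$n!$ times a norm" on $K^M_{n+1}$.
* More recently, [HJNTY] related finite flat transfers to effective $K$-theory in the $\mathbb A^1$-invariant setting. Elmanto and Morrow [EM] constructed a non-$\mathbb A^1$-invariant motivic cohomology that recovers the Milnor $K$-theory of singular local rings.

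This account is from memory. I know of no earlier flat counterexample or lower bound for these denominators.

### New results

For $m\in k$, an *$m$-trace in degree $n$* is an $A$-linear map $\Theta:\Omega^n_B\to\Omega^n_A$ with
$$\Theta(b\,\omega)=m\operatorname{Tr}_{B/A}(b)\,\omega\qquad(b\in B,\ \omega\in\Omega^n_A).$$
We require neither naturality nor compatibility with $d$. A de Rham trace gives a $1$-trace in every degree.

**Theorem 1.** *Let $k$ be any ring, $n\geq0$ and $m\in k$. Every finite locally free map of $k$-algebras has an $m$-trace in degree $n$ if and only if $m\in n!\,k$.*

**Corollary 2.** *The question has a positive answer over a given base scheme if and only if that base is a $\mathbb Q$-scheme. Over every field of positive characteristic, some finite flat, generically étale morphism of integral affine varieties has no de Rham trace.*

**Theorem 3.** *For $n\ge0$ and $m\in\mathbb Z$, the following are equivalent.*

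1. *$n!$ divides $m$.*
2. *For every local domain $A$ with infinite residue field and fraction field $K$, every finite free $A$-algebra $B$ with $B_K$ étale, and all $b_i\in B^\times$, the element $m\operatorname{Nm}_{B_K/K}\{b_0,\dots,b_n\}$ lies in the image of $K^M_{n+1}(A)\to K^M_{n+1}(K)$.*

*If $p\le n$ is prime, condition 2 with $m=1$ already fails for $\overline{\mathbb F}_p$-algebras.*

In Theorems 1 and 3, the new assertion is the necessity of $n!$.

One might still hope to extend Kunz's whole formalism in characteristic zero. Let $k$ be a field and $F$ a functor from semilocal $k$-algebras to abelian groups. A *system of transfers* consists of homomorphisms $t_{B/A}:F(B)\to F(A)$, for $A$ local and $B$ finite free over $A$, satisfying:

* **(T1)** $t_{A/A}=\mathrm{id}$, and $t_{B\times C/A}(\beta)=t_{B/A}(\beta_B)+t_{C/A}(\beta_C)$.
* **(T2)** The transfers commute with isomorphisms and with base change along every homomorphism between local $k$-algebras.
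* **(T3)** $t_{C/A}=t_{B/A}\,t_{C/B}$ when $A$ and $B$ are local.

**Theorem 4.** *Let $k$ be an infinite field and $n\geq2$. Suppose that $F$, restricted to the full subcategory of local $k$-algebras, is $\Omega^n$, or $K^M_{n+1}$, or (if $\operatorname{char}k=0$) $K^M_{n+1}\otimes\mathbb Q$. Then $F$ has no system of transfers.*

The range is sharp: for $n\le1$, Hochschild homology and Quillen $K$-theory supply transfers.

By [EM], the symbol map $K^M_j(A)\to H^j_{\rm mot}(A,\mathbb Z(j))$ is an isomorphism for local algebras over an infinite field. Hence **Elmanto–Morrow motivic cohomology has no finite flat transfers satisfying (T1)–(T3) in any weight $j\ge3$.**

### Comparison with the source

Dotto, Moi and Patchkoria [DMP] study the action of a multiplicative polynomial law on a functor through the universal law
$$P\longrightarrow\Gamma^rP=(P^{\otimes r})^{\Sigma_r}.$$
Over $P^{\otimes r}$ this law is a product of ring homomorphisms, so the induced operation is forced. Its existence becomes a descent question. Descent holds for Witt vectors because they commute with finite group invariants. For certain polynomial maps, the authors instead use forced ghost components as an obstruction.

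Differential forms do not commute with invariants, and our obstruction in §3 resembles theirs. The difficulty is that the universal law need not be the norm of a flat algebra. We construct laws that are ratios of two such norms, and for which the failure of descent can be computed exactly.

## 2. The known upper bound

We use the following standard maps [Lo, §§1.2, 1.3, 2.3]:
$$\Omega^n_B\xrightarrow{\varepsilon_n}HH_n(B)\longrightarrow HH_n(A)\xrightarrow{\pi_n}\Omega^n_A .$$
They are antisymmetrisation, transfer, and $\pi_n(a_0,\dots,a_n)=a_0\,da_1\cdots da_n$. Connes' operator $\mathsf B$ commutes with the transfer and satisfies $\mathsf B\varepsilon_n=\varepsilon_{n+1}d$ and $\pi_{n+1}\mathsf B=(n+1)d\pi_n$.

The composite $\Theta_n$ commutes with localisation on $A$. If $B$ is free with regular representation $\rho$, then
$$\Theta_n(b_0\,db_1\cdots db_n)=\sum_{\sigma\in\Sigma_n}\operatorname{sgn}(\sigma)\operatorname{tr}\big(\rho(b_0)\,d\rho(b_{\sigma(1)})\cdots d\rho(b_{\sigma(n)})\big).$$
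Thus $\Theta_n$ is $A$-linear, and $\Theta_n(da\wedge\eta)=n\,da\wedge\Theta_{n-1}(\eta)$ for $a\in A$. So $\Theta_n$ is an $n!$-trace, which proves the "if" part of Theorem 1.

Over $\mathbb Q$, the maps $\Theta_n/n!$ form a de Rham trace, and they glue on schemes. They satisfy (T1) and (T2), so Theorem 4 shows that they are not transitive.

## 3. Polynomial laws force the value of a trace

Let $P=k[x_1,\dots,x_N]$, and let $X_1,\dots,X_N$ be commuting endomorphisms of $M=A^r$. The rule
$$D_M(f)=\det f(X_1,\dots,X_N)$$
is a multiplicative polynomial law $P\to A$, homogeneous of degree $r$. By Roby's theorem [Ro], it corresponds to an algebra map $(P^{\otimes r})^{\Sigma_r}\to A$.

A *splitting* over an $A$-algebra $S$ is an extension of this map to $P^{\otimes r}\to S$. Equivalently, it is a family of homomorphisms $\lambda_1,\dots,\lambda_r:P\to S$ with $D_M=\prod_s\lambda_s$ as laws. Call the splitting *good* if $S$ is smooth over $k$ and $\lambda_s(x_i)-\lambda_t(x_i)$ is a nonzerodivisor for all $i$ and all $s\ne t$. Define the *ghost trace*
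$$\operatorname{gh}(\eta)=\sum_s\lambda_s(\eta)\in\Omega^*_S\qquad(\eta\in\Omega^*_P).$$
It is the image of a $\Sigma_r$-invariant form on $P^{\otimes r}$. If forms commuted with invariants, it would therefore come from $\Omega^*_A$.

Let $\chi_i$ be the characteristic polynomial of $X_i$. Let $\Delta\in A$ be the product of their discriminants, and put
$$B_0=A[x_1,\dots,x_N]/(\chi_1(x_1),\dots,\chi_N(x_N)).$$
By Cayley–Hamilton, $M$ is a $B_0$-module. Call a $B_0$-algebra $B$ a *realisation* of $M$ if $B\cong B_0\oplus M$ as a $B_0$-module. One example is $B_0\ltimes M$. A realisation is free over $A$ of rank $r^N+r$. On $P$, its norm law is the norm law of $B_0$ multiplied by $D_M$.

**Lemma 5.** *Suppose $D_M$ has a good splitting over $S$. If a realisation of $M$ has an $m$-trace in degree $N-1$, then*
$$m\operatorname{gh}(dx_1\cdots dx_N)\in\operatorname{im}(\Omega^N_A\to\Omega^N_S).$$

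*Proof.* Over $S$ we have $\chi_i(T)=\prod_s(T-\lambda_s(x_i))$. Hence $\Delta$ is a nonzerodivisor in $S$. Let a prime denote inversion of $\Delta$. Since $B_0'$ is étale over $A'$, we can write
$$\eta:=x_1\,dx_2\cdots dx_N=\sum_\nu b_\nu\omega_\nu,\qquad b_\nu\in B_0',\quad\omega_\nu\in\Omega^{N-1}_{A'}.$$
An $m$-trace $\Theta$ therefore satisfies, over $A'$,
$$\Theta(\eta)=m\sum_\nu\big(\operatorname{Tr}_{B_0}(b_\nu)+\operatorname{Tr}_M(b_\nu)\big)\omega_\nu .$$

Each $\lambda_s$ extends to an $A'$-algebra map $B_0'\to S'$. Taking the coefficient of $T$ in $D_M(1+Tf)$ gives $\operatorname{Tr}_M=\sum_s\lambda_s$. By the Chinese remainder theorem, $\operatorname{Tr}_{B_0}=\sum_\mu\mu$ over $S'$, where $\mu$ runs over the $r^N$ maps $x_i\mapsto\lambda_{s_i}(x_i)$.

Put $\tau_i=\operatorname{tr}X_i\in A$. Then $\sum_\mu\mu(\eta)=\tau_1\,d\tau_2\cdots d\tau_N$, so
$$\Theta(\eta)=m\,\tau_1\,d\tau_2\cdots d\tau_N+m\operatorname{gh}(\eta)$$
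in $\Omega^{N-1}_{S'}$. Since $\Omega^{N-1}_S$ is projective, the identity holds in $\Omega^{N-1}_S$. Now apply $d$. ∎

**Lemma 6.** *If $A$ is a domain and $\Delta\neq0$, then $M$ has a generically étale realisation.*

*Proof.* Let $K=\operatorname{Frac}A$. The algebra $B_{0,K}$ is a product of separable field extensions. Since $\chi_1$ is separable, each factor occurs at most once in $M_K$. Thus $M_K$ embeds in $B_{0,K}$. Clearing denominators identifies $M$ with an ideal $I\subset B_0$. Take
$$B=\{(b,b')\in B_0\times B_0:b-b'\in I\}\cong B_0\oplus I.$$
Then $B_K$ is a subalgebra of an étale $K$-algebra, so it is étale. ∎

### A counterexample of rank ten

Let $k$ be a field of characteristic $2$. Put
$$A=k[u_iv_j:1\le i,j\le3],\qquad X_i=u_i\begin{pmatrix}v_1&v_2\\v_3&0\end{pmatrix}.$$
Thus $A$ is the coordinate ring of the cone over $\mathbb P^2\times\mathbb P^2$, and $B=B_0\ltimes A^2$ has rank $10$.

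Take $S=k[u_1,u_2,u_3,t,t',v_3^{\pm1}]$, with $v_1=t+t'$ and $v_2=-tt'/v_3$. The maps $x_i\mapsto u_it$ and $x_i\mapsto u_it'$ form a good splitting. Since $S$ is generically étale over $k[u,v]$, we may compute in $\Omega^3_{k[u,v]}\subset\Omega^3_S$:
$$\operatorname{gh}(dx_1dx_2dx_3)=(v_1^3+3v_1v_2v_3)\,du_1du_2du_3+\big(v_1^2dv_1+d(v_1v_2v_3)\big)\wedge\iota,$$
where $\iota=u_1du_2du_3-u_2du_1du_3+u_3du_1du_2$.

Consider the component of degree one in each of the six variables. For a form coming from $\Omega^3_A$, this component is
$$\sum_{\sigma\in\Sigma_3}c_\sigma\,d(u_1v_{\sigma(1)})\,d(u_2v_{\sigma(2)})\,d(u_3v_{\sigma(3)}),\qquad c_\sigma\in k.$$
Its coefficients at $v_1v_2v_3\,du_1du_2du_3$ and $u_1u_2u_3\,dv_1dv_2dv_3$ are $\sum c_\sigma$ and $\sum\operatorname{sgn}(\sigma)c_\sigma$. These agree in characteristic $2$. For the ghost trace they are $1$ and $0$. By Lemma 5, $A\to B$ has no de Rham trace.

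## 4. A law with denominator $(N-1)!$

Let $N\ge3$ be invertible in $k$. Choose a faithfully flat étale $k$-algebra $k'$ containing a root $\zeta$ of the $N$-th cyclotomic polynomial. All indices in this section run through $1,\dots,N$ and are read modulo $N$.

Let $g_1,\dots,g_N$ be generic invertible $N\times N$ matrices, and let $y_{is}$ be further variables. Superscripts denote matrix entries. Put
$$S=k'[y_{is},\,g_j^{ab},\,\det(g_j)^{-1}],\qquad Y_i=\operatorname{diag}(y_{i1},\dots,y_{iN}),\qquad Z_{ij}=g_jY_ig_{j+1}^{-1}.$$
Let $A\subset S$ be the $k$-subalgebra generated by all the entries $Z_{ij}^{ab}$. Let $X_i$ be the $N^2\times N^2$ matrix whose $(j,j+1)$ block is $Z_{ij}$ for each $j$, with all other blocks zero.

If $G=\operatorname{diag}(g_1,\dots,g_N)$ and $\Pi$ is the cyclic shift matrix, then
$$X_i=G(\Pi\otimes Y_i)G^{-1}.$$
So the $X_i$ commute. The differences $\zeta^a-\zeta^b$ for $a\neq b$ are units, so $\Pi$ is diagonalisable over $k'$. Hence $\lambda_{a,s}(x_i)=\zeta^ay_{is}$ is a good splitting, and
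$$\operatorname{gh}(dx_1\cdots dx_N)=N\theta,\qquad\theta=\sum_s dy_{1s}\cdots dy_{Ns}.$$

**Proposition 7.** *If $m\in k$ and $m\theta$ lies in the image of $\Omega^N_A$, then $m\in(N-1)!\,k$.*

*Proof.* **Step 1: weights.** Grade $S$ by the free abelian group on symbols $\mathbf e_i$ and $\mathbf f_{j,a}$, with $\deg y_{is}=\mathbf e_i$ and $\deg g_j^{ab}=\mathbf f_{j,a}$. Let $d$ preserve degrees. Then
$$\deg Z_{ij}^{ab}=\mathbf e_i+\mathbf f_{j,a}-\mathbf f_{j+1,b},\qquad\deg\theta=\mathbf e_1+\dots+\mathbf e_N.$$

The image of $\Omega^N_A$ is spanned over $k$ by products of a monomial in the entries $Z_{ij}^{ab}$ with $N$ differentials of such entries. Consider such a product of degree $\deg\theta$.

The $\mathbf e$-degrees show that the monomial is $1$ and that each $i$ occurs once. The $\mathbf f$-degrees show that each $j$ occurs as often as $j-1$, hence exactly once. They also show that the column index of the factor belonging to $j$ equals the row index of the factor belonging to $j+1$. Therefore $m\theta$ is a $k$-linear combination of the forms
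$$dZ_{\sigma(1),1}^{a_1a_2}\,dZ_{\sigma(2),2}^{a_2a_3}\cdots dZ_{\sigma(N),N}^{a_Na_1},\qquad\sigma\in\Sigma_N.$$

**Step 2: averaging.** The group $(\mathbb Z/N)^N$ acts on $S$ by cyclically permuting the rows of each $g_j$ independently. It fixes $\theta$. For fixed $\sigma$, it permutes the index tuples $(a_1,\dots,a_N)$ above simply transitively. Summing over the group gives
$$N^Nm\,\theta=\sum_\sigma c_\sigma T_\sigma,\qquad T_\sigma=\operatorname{tr}\big(dZ_{\sigma(1),1}\cdots dZ_{\sigma(N),N}\big),\quad c_\sigma\in k.\tag{1}$$

**Step 3: the coefficients alternate.** Put $\omega_j=g_j^{-1}dg_j$. The forms $\omega_j^{ab}$ and $dy_{is}$ are a basis of $\Omega^1_S$. We have $dZ_{ij}=g_jL_{ij}g_{j+1}^{-1}$, where
$$L_{ij}^{ab}=\delta_{ab}\,dy_{ia}+y_{ib}\,\omega_j^{ab}-y_{ia}\,\omega_{j+1}^{ab}.$$
Consequently
$$T_\sigma=\sum_{a_1,\dots,a_N}L_{\sigma(1),1}^{a_1a_2}\cdots L_{\sigma(N),N}^{a_Na_1}.\tag{2}$$

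Fix $l$ with $1\le l<N$. Set $\epsilon_l=0$ and $\epsilon_s=1$ for $s\ne l$. Consider the basis form
$$w_l=\bigwedge_{s=1}^N\omega_{s+\epsilon_s}^{s,s+1}.$$
A summand of (2) can contain $w_l$ only if $a_{j+1}=a_j+1$ for all $j$, that is, $a_j=j+h$ for some $h$. Its $j$-th factor involves only $\omega_j$ and $\omega_{j+1}$. So we also need $h+\epsilon_s\in\{0,1\}$ modulo $N$ for every $s$. Both values of $\epsilon_s$ occur and $N\ge3$, which forces $h=0$.

The coefficient of $w_l$ in $T_\sigma$ is therefore
$$(-1)^{N-1}\,y_{\sigma(l),l+1}\prod_{j\ne l}y_{\sigma(j),j}.$$
Exactly two permutations give this monomial: $\sigma$ and $\sigma\circ(l\ \,l{+}1)$. Since $w_l$ does not occur in $\theta$, equation (1) gives
$$c_{\sigma\circ(l\ \,l+1)}=-c_\sigma.$$
Hence $c_\sigma=\operatorname{sgn}(\sigma)c$ for some $c\in k$.

**Step 4: conclusion.** By (2), the coefficient of $dy_{11}\cdots dy_{N1}$ in $T_\sigma$ is $\operatorname{sgn}(\sigma)$. So (1) gives $N^Nm=N!\,c$. Since $N$ is invertible, $m\in(N-1)!\,k$. ∎

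## 5. Proofs of Theorem 1, Corollary 2 and Theorem 3

For a prime $p\le n$, define $N=N(n,p)$ by letting $N-1$ be the largest multiple of $p$ not exceeding $n$. Then $N\geq 3$, and both $N$ and $n!/(N-1)!$ are prime to $p$.

### Proof of Theorem 1

Sufficiency was shown in §2. Suppose $m\notin n!\,k$. Choose a maximal ideal $\mathfrak p$ with $m\notin n!\,k_{\mathfrak p}$. Its residue characteristic is a prime $p\le n$. Put $N=N(n,p)$.

Replace $k$ by $k_{\mathfrak p}$, which does not change the differentials of $k_{\mathfrak p}$-algebras. Now $N$ is invertible and $m\notin(N-1)!\,k$. Take the module of §4 and any realisation $B$. By Lemma 5 and Proposition 7, $A\to B$ has no $m$-trace in degree $N-1$.

To reach degree $n$, adjoin variables. An $m$-trace $\Theta$ in degree $q+1$ for $A[t]\to B[t]$ yields one in degree $q$ for $A\to B$: send $\eta$ to the coefficient of $dt$ in $\Theta(\eta\wedge dt)$, evaluated at $t=0$. Adjoining $n+1-N$ variables therefore gives the required example. ∎

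### Proof of Corollary 2

For $\mathbb Q$-schemes, use §2. Any other base has an affine open $\operatorname{Spec}k$ on which some prime $p$ is not invertible. Apply Theorem 1 with $n=p$ and $m=1$.

Now let $k$ be a field of characteristic $p$, and take $N=p+1$ in §4. The ring $A$ is a finitely generated domain, being contained in $k[y_{is},g_j^{ab},\det(g_j)^{-1}]$. Lemma 6 gives a generically étale realisation $B$, which has no de Rham trace. Let $e$ be its rank. It remains to make the source integral.

Let $R=k[GL_e]$. The columns $b_1,\dots,b_e$ of the generic matrix form a basis of the product algebra $R^e$. Let $A'\subset R$ be generated by the structure constants and the coordinates of $1$ in this basis. Put $B'=\bigoplus A'b_i\subset R^e$. Since $B'\otimes_{A'}R=R^e$, the algebra $B'$ is generically étale over $A'$.

Row permutations act on $R$, fix $A'$, and permute the $e$ projections $B'\to R$ transitively. These projections therefore have the same kernel, which must be zero. So $B'$ is a domain.

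A basis of $B$ and a splitting of its geometric generic fibre give a map $A'\to A$ with $B=B'\otimes_{A'}A$. Adjoin finitely many variables to $A'$ and $B'$ to make this map surjective, with kernel $J$. The complexes $\Omega^*_A$ and $\Omega^*_B$ are the quotients of $\Omega^*_{A'}$ and $\Omega^*_{B'}$ by the ideals generated by $J$ and $dJ$. So a de Rham trace for $B'/A'$ would induce one for $B/A$, which is impossible. ∎

### Proof of Theorem 3

We use two standard properties of Milnor norms for étale algebras over a field. They are compatible with Quillen transfers. After extension to a splitting field, they become the sum over all homomorphisms to that field.

We also use the theorem of Nesterenko and Suslin [NS]. For local rings with infinite residue field, there is a natural map $K_{n+1}\to K^M_{n+1}$ such that the composite $K^M_{n+1}\to K_{n+1}\to K^M_{n+1}$ is multiplication by $(-1)^nn!$.

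**$1\Rightarrow2$.** Transfer the product of the classes $b_i$ from $K_{n+1}(B)$ to $K_{n+1}(A)$, and apply this map. The result has image $(-1)^nn!\operatorname{Nm}\{b_0,\dots,b_n\}$ in $K^M_{n+1}(K)$.

**$2\Rightarrow1$.** Suppose $v_p(m)<v_p(n!)$. Take $k=W(\overline{\mathbb F}_p)$. If $p\nmid m$, we may instead take $k=\overline{\mathbb F}_p$. With $N=N(n,p)$, we have $m\notin(N-1)!\,k$.

Use §4 with $k'=k$, and choose $B$ by Lemma 6. Adjoin variables $t_1,\dots,t_q$, where $q=n+1-N$. Grade $A[t]\subset S[t]$ by total degree in the $y$'s and $t$'s. The degree-zero part of $A[t]$ is $k$.

Let $\mathfrak m\subset A[t]$ be generated by $p$ and the elements of positive degree, and put $O=A[t]_{\mathfrak m}$. Each $\chi_i$ reduces to a power of $T$ modulo $\mathfrak m$, so $1+x_i$ is a unit in $B\otimes_AO$. Suppose that
$$m\operatorname{Nm}\{1+x_1,\dots,1+x_N,1+t_1,\dots,1+t_q\}$$
comes from $K^M_{n+1}(O)$.

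The field $L=\operatorname{Frac}S[t]$ splits $B$. The homomorphisms $B\to L$ restrict on $B_0$ to the maps $\mu$ and $\lambda_s$ of Lemma 5, counted with multiplicity. Apply $\operatorname{dlog}$ over $L$. The maps $\mu$ contribute
$$m\bigwedge_i\operatorname{dlog}\det(1+X_i)\wedge\bigwedge_j\operatorname{dlog}(1+t_j),$$
which comes from $\Omega^{n+1}_O$. Hence $m\gamma$ also comes from $\Omega^{n+1}_O$, where
$$\gamma=\sum_s\bigwedge_i\operatorname{dlog}(1+\lambda_s(x_i))\wedge\bigwedge_j\operatorname{dlog}(1+t_j).$$

Choose $h\in A[t]\setminus\mathfrak m$ such that $hm\gamma$ comes from $\Omega^{n+1}_{A[t]}$. We may assume that $\prod_i\det(1+X_i)\prod_j(1+t_j)$ divides $h$. Then $hm\gamma$ lies in $\Omega^{n+1}_{S[t]}\subset\Omega_L^{n+1}$. Its component of degree $n+1$ is
$$h_0\,mN\,\theta\wedge dt_1\cdots dt_q,$$
where $h_0\in k^\times$ is the constant term of $h$.

The image of $\Omega^{n+1}_{A[t]}$ is graded, so it contains this component. Take the coefficient of $dt_1\cdots dt_q$ at $t=0$. We find that $m\theta$ comes from $\Omega^N_A$, contradicting Proposition 7. ∎

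## 6. Proof of Theorem 4

We again pass from algebras to modules. This time a system of transfers produces a polynomial function of matrices, and transitivity imposes an impossible identity on it.

Assume that a system of transfers exists, and put $N=n+1\ge3$. On local algebras there is a natural map $\delta:F\to\Omega^N$, given by $d$ or $\operatorname{dlog}$. Put
$$E=k[e_1,\dots,e_N]/(e_1,\dots,e_N)^2,$$
and let $E_j\subset E$ be the subalgebra omitting $e_j$. Let $\ell:F(E)\to k$ be $\delta$ followed by
$$\Omega^N_E\to\Omega^N_E\otimes_Ek=k\,de_1\cdots de_N.$$

For $c\in(k^\times)^N$, define $\alpha_c\in F(E)$ to be
$$c_1e_1\,d(c_2e_2)\cdots d(c_Ne_N)\qquad\text{or}\qquad\{1+c_1e_1,\dots,1+c_Ne_N\},$$
according to the functor. Put $\alpha=\alpha_{(1,\dots,1)}$. We need three facts.

* **(a)** $\ell(\alpha_c)=c_1\cdots c_N$, and $\ell$ kills the image of each $F(E_j)$.
* **(b)** The $\alpha_c$ and the images of the $F(E_j)$ generate $F(E)$ (over $\mathbb Q$ in the rational case).
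* **(c)** A permutation of the $e_i$ multiplies both $\alpha$ and $\ell$ by its sign.

Fact (a) is immediate, since $\Omega^N_{E_j}=0$. For forms, (b) and (c) follow from $e_i\,de_j=-e_j\,de_i$. For Milnor $K$-theory, $E^\times$ is generated by $k^\times$ and the elements $1+ce_i$. Facts (b) and (c) then follow from multilinearity and skew-symmetry of symbols, the latter holding because $k$ is infinite [NS].

### Step 1: transfers depend only on the underlying module

Let $R$ be $E$ or one of the $E_j$, and put $Q=E\otimes_kR$. Let $C$ be a $Q$-algebra that is finite free over the first factor $E$. We pull back classes $\beta\in F(R)$ through the second factor. We claim that
$$\delta t_{C/E}(\beta)=\delta t_{Q\ltimes C/E}(\beta)-\delta t_{Q/E}(\beta).\tag{3}$$
In particular, the left side depends only on the $Q$-module $C$.

We degenerate to a square-zero extension, a device also used in [HJNTY]. Give $Q[z]\oplus C[z]$ the product
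$$(q,c)(q',c')=(qq',\ qc'+q'c+zcc').$$
At $z=0$ this algebra is $Q\ltimes C$. When $z$ is invertible, the map $(q,c)\mapsto(q,q+zc)$ identifies it with the base change of $Q\times C$.

Transfer $\beta$ from this algebra over the local ring $E\otimes k[z]_{(z)}$, and apply $\delta$. By (T1) and (T2), the result agrees with $\delta t_{Q/E}(\beta)+\delta t_{C/E}(\beta)$ over $E\otimes k(z)$. The map
$$\Omega^N_{E\otimes k[z]_{(z)}}\longrightarrow\Omega^N_{E\otimes k(z)}$$
is injective, so the two agree before localisation. Setting $z=0$ proves (3).

### Step 2: transfers for bimodules

From now on $Q=E\otimes E$. A *bimodule* is a $Q$-module that is finite free over the first factor. For a bimodule $M$, define
$$T_M=t_{Q\ltimes M/E}-t_{Q/E}:F(E)\to F(E),$$
again pulling back through the second factor. Then
$$\ell T_{M\oplus M'}=\ell T_M+\ell T_{M'},\qquad\ell T_{M'}T_M=\ell T_{M'\otimes_EM}.\tag{4}$$
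The tensor product uses the second action on $M'$ and the first action on $M$.

For the first identity, apply Step 1 to the algebras
$$(Q\ltimes M)\times(Q\ltimes M')\qquad\text{and}\qquad Q\times\big(Q\ltimes(M\oplus M')\big).$$
They are isomorphic as $Q$-modules, and (T1) gives the identity.

For the second, let $B$ be $Q$ or $Q\ltimes M'$, and let $C$ be $Q$ or $Q\ltimes M$. The ring $B$ is local. By (T2), (T3) and (3),
$$\ell\,t_{B/E}\big(t_{C/E}(\beta)_B\big)=\ell\,t_{B\otimes_EC/E}(\beta)=\ell T_{B\otimes_EC}(\beta).$$
Take the alternating sum over the four choices and use the first identity.

### Step 3: a function of matrices

Let $X=(X_1,\dots,X_N)$ be any tuple of $r\times r$ matrices over $k$. Let $M_X=E\otimes k^r$, where $e_i$ in the second copy of $E$ acts as $e_i\otimes X_i$. All products of these operators vanish, so $M_X$ is a bimodule. Put
$$f(X)=\ell T_{M_X}(\alpha).$$

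**(i) $f$ is invariant under simultaneous conjugation and additive under direct sums.** This follows from (T2) and (4).

**(ii) For $r=1$, we have $f(X)=X_1\cdots X_N$.** Here $M_X$ is the $Q$-algebra $E$. Apply (3) and $t_{E/E}=\mathrm{id}$.

**(iii) $f$ is symmetric in its $N$ arguments.** Permute the $e_i$ in both copies of $E$ and use (T2). The two signs in (c) cancel.

**(iv) For each $r$, the function $f$ is polynomial.** Let $H$ be the polynomial ring in the matrix entries. For each prime $\mathfrak p\subset H$, perform the construction with the generic matrices over the local ring $H_{\mathfrak p}\otimes E$. The coefficient of $de_1\cdots de_N$ at $e=0$ is an element of $H_{\mathfrak p}$. By (T2), these elements agree in $\operatorname{Frac}H$, so they define an element of $\bigcap_{\mathfrak p}H_{\mathfrak p}=H$. By (T2) again, its value at $X$ is $f(X)$.

**(v) $f$ is multilinear, and $f(Y\otimes X)=f(Y)f(X)$**, where $Y\otimes X=(Y_i\otimes X_i)_i$.

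To prove (v), first note that $\ell T_{M_Y}$ kills the image of $F(E_j)$. Indeed, Step 1 with $R=E_j$ lets us replace $Y_j$ by zero. The algebras defining $T_{M_Y}$, together with their maps from the second copy of $E$, are then obtained by base change along $E_j\to E$. Now apply (T2) and (a).

Next, rescaling the generators of the second copy of $E$ gives
$$\ell T_{M_Y}(\alpha_c)=f(c_1Y_1,\dots,c_NY_N).$$

Fix $X$. By (b), write $T_{M_X}(\alpha)=\sum_c n_c\alpha_c$ modulo the images of the $F(E_j)$. Since $M_Y\otimes_EM_X=M_{Y\otimes X}$, fact (a) and equation (4) give
$$f(X)=\sum_cn_c\,c_1\cdots c_N,\qquad f(Y\otimes X)=\sum_cn_c\,f(c_1Y_1,\dots,c_NY_N).$$
Let $f_1$ be the multilinear component of the polynomial $f$. As $k$ is infinite, we may compare multilinear components in $Y$. This gives $f_1(Y\otimes X)=f_1(Y)f(X)$. Taking $Y=(1,\dots,1)$ of size one and using (ii), we get $f_1=f$. This proves (v).

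### Step 4: no such function exists

Write $u_{ab}$ for the matrix units. Suppose that, in a tuple of matrix units, some index occurs exactly once as a row index and never as a column index. Conjugating by a diagonal matrix then rescales one entry of the tuple by an arbitrary nonzero scalar. By (i) and multilinearity, $f$ vanishes on the tuple.

Let $U=(u_{12},u_{23},\dots,u_{N1})$, and let $U'$ be $U$ with its first two entries exchanged. In $U\otimes U'$, the index $(1,2)$ occurs exactly once as a row index. The column indices are $(2,3)$, $(3,2)$, and pairs of the form $(a,a)$. Here we use $N\ge3$. Therefore
$$f(U)^2=f(U)f(U')=f(U\otimes U')=0,$$
so $f(U)=0$.

We next show that $f(u_{1b_1},\dots,u_{Nb_N})=0$ in size $N$, for every function $i\mapsto b_i$. There are three cases.

* If $b$ is not a permutation, some row index is not a column index.
* If $b$ is a permutation with several cycles, the tuple is a direct sum of tuples that each contain a zero matrix.
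* If $b$ is an $N$-cycle, the tuple is conjugate to a reordering of $U$.

By multilinearity and conjugation invariance, it follows that
$$f(v_1\phi_1,\dots,v_N\phi_N)=0$$
for every basis $v_1,\dots,v_N$ of $k^N$ and all row vectors $\phi_i$. Bases are Zariski dense, so this holds for arbitrary vectors $v_i$. In particular, $f(u_{11},\dots,u_{11})=0$. But (i) and (ii) give $f(u_{11},\dots,u_{11})=1$. This contradiction proves Theorem 4. ∎

## References

* [An] B. Angéniol, *Familles de cycles algébriques – Schéma de Chow*, Lecture Notes in Math. 896, 1981.
* [DMP] E. Dotto, K. Moi, I. Patchkoria, *Witt vectors, polynomial maps, and real topological Hochschild homology* (the source paper).
* [EM] E. Elmanto, M. Morrow, *Motivic cohomology of equicharacteristic schemes*, arXiv, 2023.
* [Ga] E. Garel, *An extension of the trace map*, J. Pure Appl. Algebra, 1984.
* [HJNTY] M. Hoyois, J. Jelisiejew, D. Nardin, B. Totaro, M. Yakerson, *The Hilbert scheme of infinite affine space and algebraic K-theory*.
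* [Hü] R. Hübl, *Traces of Differential Forms and Hochschild Homology*, Lecture Notes in Math. 1368, 1989.
* [Ke] M. Kerz, *The Gersten conjecture for Milnor K-theory*, Invent. Math., 2009.
* [Ku] E. Kunz, *Kähler Differentials*, Vieweg, 1986.
* [Li] J. Lipman, *Residues and Traces of Differential Forms via Hochschild Homology*, Contemp. Math. 61, 1987.
* [Lo] J.-L. Loday, *Cyclic Homology*, Springer.
* [NS] Yu. Nesterenko, A. Suslin, *Homology of the general linear group over a local ring, and Milnor's K-theory*, Izv. Akad. Nauk SSSR, 1989.
* [Ro] N. Roby, *Lois polynômes multiplicatives universelles*, C. R. Acad. Sci. Paris, 1980.
* [St] The Stacks Project, chapter *de Rham Cohomology*, section *Trace maps on de Rham complexes*.
* [Za] U. Zannier, *A note on traces of differential forms*, J. Pure Appl. Algebra, 1999.
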